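\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Foliated Schwarz symmetry in radial sets for nonlocal problems with non-Lipschitz nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^N$, $N\ge2$, be an open radial set and let $u$ solve $(-\Delta)^su=f(|x|,u)$ in $\Omega$ with $u=0$ outside $\Omega$. Suppose that $u$ dominates, and differs from, its reflection in one half space. Then $u$ is known to be foliated Schwarz symmetric if $f$ is Lipschitz and, for unbounded $\Omega$, satisfies a sign condition near zero. For $s\ge\frac12$ we remove both assumptions: $f$ may be any Borel function with $f(|x|,u)\in L^2(\Omega)$. For $s<\frac12$ this statement is false, but H\"older continuity of $f$ with an exponent above $\frac{1-2s}{1+2s}$ suffices in bounded sets, and also in unbounded sets under mild conditions at infinity. The results extend to more general kernels. The proof replaces the rotating plane method by a decomposition of the level sets of $u$ into circular arcs whose centers lie in one half circle.
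\end{abstract}

\section{Introduction}

Let $s\in(0,1)$, $N\ge2$, and let $\Omega\subset\R^N$ be an open set invariant under all orthogonal maps. It may be unbounded or disconnected. We are concerned with the axial symmetry of possibly sign changing solutions of
\[
(P)\qquad\left\{\begin{aligned}(-\Delta)^su&=f(|x|,u)&&\text{in }\Omega,\\ u&=0&&\text{on }\R^N\setminus\Omega,\end{aligned}\right.
\]
where $f:[0,\infty)\times\R\to\R$ is a Borel function. With the kernel $k(r)=c_{N,s}r^{-N-2s}$ of $(-\Delta)^s$ we put
\begin{equation}\label{form}
\cJ(v,w)=\frac12\int_{\R^N}\int_{\R^N}(v(x)-v(y))(w(x)-w(y))k(|x-y|)\,dx\,dy,
\end{equation}
and we let $\cD^J(\Omega)$ be the space of all $v\in L^2(\R^N)$ with $\cJ(v,v)<\infty$ and $v=0$ outside $\Omega$. By a \emph{solution} we mean a function $u\in\cD^J(\Omega)$ such that $f(|x|,u)\in L^2(\Omega)$ and $\cJ(u,\varphi)=\int_\Omega f(|x|,u)\varphi\,dx$ for all compactly supported $\varphi\in\cD^J(\Omega)$.

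We call $u$ \emph{foliated Schwarz symmetric} with respect to $p\in S^{N-1}$ if, for a.e.\ $r$ with $rS^{N-1}\subset\Omega$, there is a nondecreasing function $U_r$ such that $u(r\omega)=U_r(\omega\cdot p)$ for a.e.\ $\omega\in S^{N-1}$. For continuous $u$ this is the notion introduced in \cite{SW03}. If the $U_r$ are strictly increasing, we call $u$ \emph{strictly} foliated Schwarz symmetric.

For $e\in S^{N-1}$ let $H_e=\{x\cdot e>0\}$ and let $Q_e$ be the reflection at $\partial H_e$. A function $v$ is \emph{$e$-dominant} if $v\ge v\circ Q_e$ a.e.\ in $H_e$. Every nonradial foliated Schwarz symmetric function has the following property.
\begin{enumerate}
\item[(U1)] There is $e_0\in S^{N-1}$ such that $u$ is $e_0$-dominant and $u\not\equiv u\circ Q_{e_0}$.
\end{enumerate}
Jarohs \cite[Theorems 1.1 and 1.2]{J16} proved the converse for bounded continuous solutions of $(P)$, assuming
\begin{enumerate}
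\item[(F1)] $f(r,\cdot)$ is locally Lipschitz, uniformly in $r$,
\end{enumerate}
and, if $\Omega$ is unbounded, that $u(x)\to0$ as $|x|\to\infty$ and
\begin{enumerate}
\item[(F2)] $f(r,0)=0$, and there is $a_0>0$ with $af(r,a)\le0$ for $|a|\le a_0$, $r\ge0$.
\end{enumerate}
His proof uses the rotating plane method, which comes from the local theory \cite{P02,PW07,SW12}. Greco and Jarohs \cite{GJ} extended the result to cooperative systems with $C^1$ nonlinearities in bounded domains and obtained strict monotonicity in the polar angle. For the Laplacian in unbounded radial domains, see F\"oldes, Salda\~na and Weth \cite{FSW}, where $f_u$ is assumed negative for large $r$ and small $u$. All these proofs linearize the equation for $u-u\circ Q_e$. This is why they need a Lipschitz bound and, in unbounded sets, a sign at infinity.

Our first result shows that for $s\ge\frac12$ none of these assumptions is needed.

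\begin{theorem}\label{t1}
Let $s\in[\frac12,1)$, let $\Omega\subset\R^N$ be any open radial set and $f$ any Borel function. Then every solution of $(P)$ which satisfies {\rm(U1)} is strictly foliated Schwarz symmetric.
\end{theorem}

Here $u$ need not be bounded or continuous, nor tend to zero at infinity. For smaller $s$ we use a weak modulus of continuity.

\begin{theorem}\label{t2}
Let $s\in(0,\frac12)$ and $\beta=\frac{1-2s}{1+2s}$. Assume that
\begin{enumerate}
\item[{\rm(F3)}] for every $K>0$ we have, as $t\to0$,
\[
\sup\{|f(r,a)-f(r,b)|:\ r,|a|,|b|\le K,\ |a-b|\le t\}=o(t^\beta).
\]
\end{enumerate}
Let $u$ be a bounded solution of $(P)$ which satisfies {\rm(U1)}. If $\Omega$ is unbounded, assume also that $f(r,\cdot)$ is Lipschitz on some interval $[-a_0,a_0]$, uniformly in $r$, and that
\begin{equation}\label{decay}
|u(x)|\le C|x|^{-\frac N2-1+2s}.
\end{equation}
Then $u$ is strictly foliated Schwarz symmetric.
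\end{theorem}

The range of $s$ in Theorem \ref{t1} is optimal.

\begin{theorem}\label{t3}
Let $s\in(0,\frac12)$ and $\Omega=B_1(0)$. There are a bounded Borel function $f=f(u)$ and a H\"older continuous solution of $(P)$ which satisfies {\rm(U1)} but is not invariant under any orthogonal map other than the identity.
\end{theorem}

\begin{remark}\label{r1}
\begin{enumerate}
\item Theorems \ref{t1} and \ref{t2} contain \cite[Theorems 1.1 and 1.2]{J16}. In particular, \eqref{decay} follows from the assumptions made there. See Lemma \ref{ldecay} and Remark \ref{r2}.
\item The results have no analogue for the Laplacian. For $q>2$ the function $w=((1-|x|^2)^+)^q$ solves $-\Delta w=2q(N+2q-2)w^{1-1/q}-4q(q-1)w^{1-2/q}$. So does any sum of translates of $w$ with disjoint supports, as observed in \cite{GNN}. If the supports lie in $H_{e_0}$, then (U1) holds, but in general there is no axial symmetry.
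\item We do not determine whether the exponent in (F3) is optimal, or whether \eqref{decay} can be dropped.
\end{enumerate}
\end{remark}

Our arguments do not use the scaling of the kernel. Let $k:(0,\infty)\to(0,\infty)$ satisfy
\begin{enumerate}
\item[(k)] $\int_0^\infty\min\{1,r^2\}k(r)r^{N-1}dr<\infty=\int_0^\infty k(r)r^{N-1}dr$, and for every $\varrho>0$ there is $c_\varrho>0$ such that $k(r)+c_\varrho r^2$ is nonincreasing on $(0,2\varrho)$.
\end{enumerate}
The last condition is a quantitative form of strict monotonicity. It excludes some kernels allowed in \cite{J16}, for instance those with compact support. Let $I$ be the operator associated with the form \eqref{form}, and let $(P')$ be problem $(P)$ with $I$ in place of $(-\Delta)^s$. We measure the order of $I$ by
\[
\ell(h)=\int_{|y|>h}k(|y|)\,dy,
\]
which tends to $\infty$ as $h\to0$. Fix a radial $\chi\in C_c^\infty(B_2(0))$ with $0\le\chi\le1$ and $\chi=1$ on $B_1(0)$. Put $\chi_R=\chi(\cdot/R)$ and $C_R=I(\chi_Ru)-\chi_RIu$. Our condition at infinity is
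\begin{enumerate}
\item[(D)] $\gamma_R:=\|C_R\|_{L^2(\Omega\cap B_{2R}(0))}=O(1/R)$ as $R\to\infty$.
\end{enumerate}
By Lemma \ref{lD} below, (D) holds automatically if $\Omega$ is bounded, if $\int_{|y|>1}|y|k(|y|)dy<\infty$, or if $I=(-\Delta)^s$ with $s\ge\frac12$.

\begin{theorem}\label{tgen}
Assume {\rm(k)}, and let $u$ be a solution of $(P')$ which satisfies {\rm(U1)} and {\rm(D)}. Suppose that one of the following holds.
\begin{enumerate}
\item[{\rm(a)}] $\liminf_{h\to0}h\,\ell(h)>0$.
\item[{\rm(b)}] There are $\beta\in(0,1]$ and $R_0>0$ such that $\liminf_{h\to0}h^{\frac{1-\beta}{1+\beta}}\ell(h)>0$, and for every $\eps>0$ there is $L_\eps\ge1$ with
\begin{equation}\label{mod}
|f(r,a)-f(r,b)|\le L_\eps|a-b|+\eps1_{[0,R_0)}(r)|a-b|^\beta\qquad\text{for all }r\ge0,\ a,b\in\R.
\end{equation}
\end{enumerate}
Then $u$ is strictly foliated Schwarz symmetric with respect to the direction of $\int_{B_\varrho(0)}x\,u(x)\,dx$, for any sufficiently large $\varrho$.
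\end{theorem}

\begin{example}
The kernel of $(\mathrm{id}-\Delta)^s-\mathrm{id}$, $s\in(0,1)$, and the kernel $r^{-N}e^{-r}$ of order zero satisfy (k) and decay exponentially. For these operators and Lipschitz $f$, (U1) therefore implies foliated Schwarz symmetry in every open radial set, with neither (F2) nor a decay assumption.
\end{example}

Radial symmetry for non-Lipschitz nonlinearities has been studied by local moving planes \cite{DF} and by Brock's continuous Steiner symmetrization \cite{B00}. The latter was applied to nonlocal energies by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} and by Delgadino and Vaughan \cite{DV}. From \cite{CHVY} we borrow the idea of cutting level sets into intervals and using that two intervals attract each other according to the order of their centers. On a circle there is no such order. Our main observation is that (U1) restores it, provided one pairs the boundary points of a level set in a suitable way, in general not consecutively. The regularization used in case (b) follows the commutator argument of Constantin, E and Titi \cite{CET}.

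Section \ref{s2} contains estimates for rotations and cutoffs. In Section \ref{s3} we construct the decomposition into arcs and derive an inequality which bounds the failure of dominance by the error in the equation. Theorems \ref{tgen}, \ref{t1} and \ref{t2} are proved in Section \ref{s4}, and Theorem \ref{t3} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

We assume (k) throughout. We write $B_R=B_R(0)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$. Functions in $L^2(\Omega)$ are extended by zero. Let $A\ge0$ be the self-adjoint operator in $L^2(\Omega)$ given by the closed form $\cJ$ on $\cD^J(\Omega)$. It commutes with all orthogonal maps. Since $\chi_R\varphi\to\varphi$ in $\cD^J(\Omega)$ for $\varphi\in\cD^J(\Omega)$, a solution $u$ of $(P')$ satisfies
\[
u\in D(A),\qquad Au=g:=f(|x|,u).
\]

Given an orthonormal frame, we use cylindrical coordinates $x=(\rho\cos\theta,\rho\sin\theta,x')$ with $\theta\in\T=\R/2\pi\mathbb Z$, and we put $z=(\rho,x')$. Each value of $z$ determines a circle on which $|x|$ is constant. Let $\cR_h$ be the rotation $\theta\mapsto\theta+h$ and $\delta_hv=v\circ\cR_h-v$. For $n\ge0$ let $P_nv$ be the part of the Fourier series of $v$ in $\theta$ with frequencies $\pm n$. The projections $P_n$ are weighted averages of rotations. They commute with $A$ and with radial multipliers, and they are mutually orthogonal both in $L^2$ and for $\cJ$.

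\begin{lemma}\label{lrot}
For $v\in\cD^J(\R^N)$, $R>0$ and $h\ne0$ we have
\begin{equation}\label{rot}
\ell(2R|h|)\,\|\delta_hv\|_{L^2(B_R)}^2\le2^{N+2}\cJ(v,v).
\end{equation}
If $v=0$ outside $B_{2R}$, then
\begin{equation}\label{modes}
\ell(4\pi R/n)\,\|P_nv\|^2\le2^N\cJ(P_nv,P_nv)\qquad\text{for }n\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $d=R|h|$ and $x\in B_R$. Then $k(|x-y|+d)$ is at most $k(|x-y|)$ and at most $k(|\cR_hx-y|)$. Multiply
\[
|\delta_hv(x)|^2\le2|v(\cR_hx)-v(y)|^2+2|v(x)-v(y)|^2
\]
by $k(|x-y|+d)$ and integrate over $x\in B_R$, $y\in\R^N$. Since $\int k(|y|+d)\,dy\ge2^{1-N}\ell(2d)$, we get \eqref{rot}. For \eqref{modes}, apply \eqref{rot} in $B_{2R}$ and use $\delta_{\pi/n}P_nv=-2P_nv$.
\end{proof}

\begin{lemma}\label{lD}
Let $u\in\cD^J(\Omega)$. Then $C_R\in L^2(\R^N)$ and
\begin{equation}\label{comm}
\cJ(\chi_Ru,\varphi)=\cJ(u,\chi_R\varphi)+\langle C_R,\varphi\rangle\qquad\text{for }\varphi\in\cD^J(\R^N).
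\end{equation}
Condition {\rm(D)} holds in each of the following cases:
\begin{enumerate}
\item[{\rm(i)}] $\Omega$ is bounded;
\item[{\rm(ii)}] $\int_{|y|>1}|y|k(|y|)\,dy<\infty$, or $I=(-\Delta)^s$ with $s\ge\frac12$;
\item[{\rm(iii)}] $I=(-\Delta)^s$ with $s<\frac12$, and $u$ satisfies \eqref{decay}.
\end{enumerate}
\end{lemma}

\begin{proof}
The symbol of $I$ is $\sigma(\xi)=\int(1-\cos(\xi\cdot y))k(|y|)\,dy$, so $(1+\sqrt\sigma)\hat u\in L^2$. The function $\sqrt\sigma$ is even and subadditive, and $\sqrt{\sigma(\eta)}\le C(1+|\eta|)$. Hence $|\sigma(\xi+\eta)-\sigma(\xi)|\le C(1+|\eta|)^2(1+\sqrt{\sigma(\xi)})$. By Young's inequality,
\[
\widehat{C_R}(\xi)=(2\pi)^{-N/2}\int\big(\sigma(\xi)-\sigma(\xi-\eta)\big)\widehat{\chi_R}(\eta)\,\hat u(\xi-\eta)\,d\eta
\]
belongs to $L^2$, and \eqref{comm} follows from Plancherel's theorem.

(i) If $\Omega\subset B_R$, then \eqref{comm} gives $C_R=0$ in $\Omega$.

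(ii) In both cases $|\nabla\sigma|\le C(1+\sqrt\sigma)$. For $\sigma=|\xi|^{2s}$ this holds because $0\le2s-1\le s$. In the other case it follows from $|\nabla\sigma(\xi)|\le\int|y||\sin(\xi\cdot y)|k\,dy$, using the Cauchy--Schwarz inequality on $\{|y|<1\}$. Therefore
\[
|\sigma(\xi+\eta)-\sigma(\xi)|\le C|\eta|(1+|\eta|)(1+\sqrt{\sigma(\xi)}),
\]
and $\|C_R\|\le C\int|\eta|(1+|\eta|)|\widehat{\chi_R}(\eta)|\,d\eta\le C/R$ for $R\ge1$.

(iii) Here $C_R(x)=\int(\chi_R(x)-\chi_R(y))u(y)k(|x-y|)\,dy$, and the integral converges absolutely. With $\nu=\frac N2+1-2s<N$ and $x\in B_2$, scaling gives
\[
|C_R(Rx)|\le CR^{-2s-\nu}\int\frac{|\chi(x)-\chi(y)|}{|y|^\nu|x-y|^{N+2s}}\,dy\le CR^{-2s-\nu}.
\]
Indeed, both singularities are integrable, and the integrand vanishes if $x,y\in B_1$. Thus $\gamma_R\le CR^{N/2-2s-\nu}=C/R$.
\end{proof}

For a solution $u$, \eqref{comm} shows that
\begin{equation}\label{cut}
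\chi_Ru\in D(A),\qquad A(\chi_Ru)=\chi_Rg+C_R\quad\text{in }\Omega.
\end{equation}

\begin{lemma}\label{ldecay}
Assume {\rm(F2)}, and let $u$ be a bounded solution of $(P)$ which tends to zero at infinity. Then $|u(x)|\le C|x|^{2s-N}$. In particular, \eqref{decay} holds.
\end{lemma}

\begin{proof}
Choose $R$ with $|u|\le a_0$ outside $B_R$, and choose $0\le\psi\in C_c^\infty(\R^N)$ such that $\Psi=|\cdot|^{2s-N}*\psi\ge\|u\|_\infty$ in $B_R$. For $\eps>0$ the function $\varphi=(u-\Psi-\eps)^+\in\cD^J(\Omega)$ has compact support, and $g\varphi\le0$. Since $\cJ(\Psi,\varphi)\ge0$, we get $\cJ(\varphi,\varphi)\le\cJ(u-\Psi,\varphi)\le0$. Hence $u\le\Psi$, and likewise $-u\le\Psi$. Finally, $N-2s\ge\frac N2+1-2s$ and $u$ is bounded.
\end{proof}

\section{A splitting associated with a hyperplane reflection}\label{s3}

Fix $\varrho>0$ and let $c=c_\varrho$ be as in (k). We define the first moment $M(v)=\int_{B_\varrho}x\,v(x)\,dx\in\R^N$ and note that
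\begin{equation}\label{moment}
M(v)\cdot e=\int_{H_e\cap B_\varrho}(v-v\circ Q_e)\,x\cdot e\,dx\qquad\text{for }e\in S^{N-1}.
\end{equation}
The operator
\[
\tilde Av=Av+2c\,1_{\Omega\cap B_\varrho}\,x\cdot M(v),\qquad v\in D(A),
\]
is self-adjoint and nonnegative, and it commutes with orthogonal maps. For $\kappa>0$ put $T_\kappa=(1+\kappa\tilde A)^{-1}$. By the spectral theorem,
\begin{equation}\label{yosida}
\kappa^{-1}(v-T_\kappa v)\to\tilde Av\quad\text{in $L^2$ as $\kappa\to0$, for }v\in D(A).
\end{equation}
The weak maximum principle for antisymmetric functions (cf.\ \cite{JW16,J16}) survives this perturbation of $A$.

\begin{lemma}\label{lmp}
If $F\in L^2(\Omega)$ is $e$-dominant, then so is $T_\kappa F$.
\end{lemma}

\begin{proof}
Write $H=H_e$ and $\bar y=Q_ey$. Since $T_\kappa$ commutes with $Q_e$, we may assume that $F$ is antisymmetric and $F\ge0$ in $H$. Then $v=T_\kappa F$ is antisymmetric. Write $v=v_1-v_2$, where $v_1,v_2$ are antisymmetric and equal to $v^+,v^-$ in $H$. For $x,y\in H$ let $K(x,y)=k(|x-y|)-k(|x-\bar y|)\ge0$. Every antisymmetric $w$ satisfies
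\[
\cJ(w,w)=\int_H\int_H\Big[(w(x)-w(y))^2K(x,y)+2\big(w(x)^2+w(y)^2\big)k(|x-\bar y|)\Big]dx\,dy.
\]
Hence $v_1,v_2\in\cD^J(\Omega)$. As $v_1v_2=0$, we also have
\[
\cJ(v_1,v_2)=-2\int_H\int_Hv_1(x)v_2(y)K(x,y)\,dx\,dy.
\]
By (k), for $x,y\in H\cap B_\varrho$,
\[
K(x,y)\ge c(|x-\bar y|^2-|x-y|^2)=4c(x\cdot e)(y\cdot e).
\]
Moreover $M(v_i)=2e\int_{H\cap B_\varrho}v_i\,x\cdot e\,dx$. Therefore $\cJ(v_1,v_2)+2cM(v_1)\cdot M(v_2)\le0$. Testing $v+\kappa\tilde Av=F$ with $v_2$ now gives $0\le\langle F,v_2\rangle\le-\|v_2\|^2$, so $v_2=0$.
\end{proof}

Next we work on a single circle. A function $w$ on $\T$ is called \emph{$\lambda$-dominant} if $w(\lambda+\theta)\ge w(\lambda-\theta)$ for a.e.\ $\theta\in(0,\pi)$. Consider an arc $J=(m-l,m+l)$ with center $m$ and $0<l<\pi$. Since $\cos(\lambda+\theta-m)-\cos(\lambda-\theta-m)=2\sin\theta\sin(m-\lambda)$,
\begin{equation}\label{arc}
1_J\text{ is $\lambda$-dominant if }\sin(m-\lambda)\ge0,\qquad -1_J\text{ is $\lambda$-dominant if }\sin(m-\lambda)\le0.
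\end{equation}

\begin{lemma}\label{lsplit}
Let $\mu\in(0,\pi)$. To every $0$-dominant $w\in C^1(\T)$ one can assign, in a Borel measurable way, a Lipschitz function $S$ on $\T$ with mean zero and the following properties.
\begin{enumerate}
\item[{\rm(i)}] $|S'|\le|w'|$ a.e., and $\int_\T\phi(w)S'\,d\theta=0$ for every $\phi\in C(\R)$.
\item[{\rm(ii)}] $S$ is $0$-dominant, $-S$ is $\mu$-dominant, and $V:=w-S$ is $\lambda$-dominant for all $\lambda\in[0,\mu]$.
\item[{\rm(iii)}] If $\zeta\in C(\T)$ is $\lambda$-dominant for all $\lambda\in[0,\mu]$, then $\int_\T\zeta S'\,d\theta\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Almost every $\tau\in\R$ is a regular value of $w$. For such $\tau$, the set $\{w=\tau\}$ consists of $n=n(\tau)\ge0$ points $a_j$ with $w'>0$ and $n$ points $b_j$ with $w'<0$. We number them so that
\[
\cos a_1\le\dots\le\cos a_n,\qquad\cos b_1\le\dots\le\cos b_n,
\]
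where in case of a tie the point with positive sine comes first. We claim that
\begin{equation}\label{order}
\cos a_j\ge\cos b_j\qquad\text{for all }j.
\end{equation}
Indeed, for all but finitely many $\theta\in(0,\pi)$, counting the crossings in $(-\theta,\theta)$ gives
\[
0\le1_{\{w>\tau\}}(\theta)-1_{\{w>\tau\}}(-\theta)=\#\{i:\cos a_i>\cos\theta\}-\#\{i:\cos b_i>\cos\theta\}.
\]
If $\cos a_j<\cos\theta<\cos b_j$, the right hand side would be at most $(n-j)-(n-j+1)<0$. This proves \eqref{order}.

Let $J_j$ be the arc which runs counterclockwise from $a_j=m_j-l_j$ to $b_j=m_j+l_j$, where $0<l_j<\pi$. These arcs may overlap. Since $\cos a_j-\cos b_j=2\sin m_j\sin l_j$, \eqref{order} says that \emph{all centers $m_j$ lie in $[0,\pi]$}. We define
\begin{equation}\label{defS}
S=\int_\R\ \sum_{j:\,m_j\in[0,\mu)}\Big(1_{J_j}-\frac{|J_j|}{2\pi}\Big)\,d\tau.
\end{equation}
The integral converges, because the area formula gives $2\int n(\tau)\,d\tau=\int_\T|w'|\,d\theta$. The pairs $(w,\tau)$ with $\tau$ regular form an open subset of $C^1(\T)\times\R$, on which the points of $\{w=\tau\}$ locally depend continuously on $(w,\tau)$. So the integrand in \eqref{defS} is a Borel function of $(w,\tau,\theta)$, and $S$ depends measurably on $w$.

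For smooth $\zeta$ the distributional derivative of $S$ satisfies
\begin{equation}\label{Sprime}
\int_\T\zeta S'\,d\theta=\int_\R\ \sum_{j:\,m_j\in[0,\mu)}\big(\zeta(a_j)-\zeta(b_j)\big)\,d\tau.
\end{equation}
By the area formula, the right hand side is bounded in modulus by $\int_\T|\zeta||w'|\,d\theta$. Hence $S$ has a Lipschitz representative with $|S'|\le|w'|$, and \eqref{Sprime} extends to continuous $\zeta$. The choice $\zeta=\phi(w)$ gives (i). For $\zeta$ as in (iii), $m_j$-dominance gives $\zeta(a_j)\le\zeta(b_j)$ in every term of \eqref{Sprime}, and (iii) follows.

If we sum over all $j$ in \eqref{Sprime}, the right hand side becomes $\int_\T\zeta w'\,d\theta$. Thus, up to an additive constant, $V$ is given by \eqref{defS} with the sum taken over $m_j\in[\mu,\pi]$. Now (ii) follows from \eqref{arc}.
\end{proof}

Let $e_0,e\in S^{N-1}$ with $e\ne\pm e_0$. We choose the frame such that $e_0=e(0)$ and $e=e(\mu)$ with $\mu\in(0,\pi)$, where
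\[
e(\lambda)=(-\sin\lambda,\cos\lambda,0).
\]
A function $v$ on $\R^N$ is then $e(\lambda)$-dominant if and only if $v(z,\cdot)$ is $\lambda$-dominant for a.e.\ $z$. If $w\in D(A)$ and $\partial_\theta w\in L^2$, and if $\phi(r,a)$ is a Borel function which is continuous in $a$, we put
\[
E(w,\phi)=\int_\Omega|Aw-\phi(|x|,w)|\,|\partial_\theta w|\,dx.
\]

\begin{prop}\label{pkey}
Let $w\in D(A)$ be $e_0$-dominant, with $w(z,\cdot)\in C^1(\T)$ for a.e.\ $z$ and $\partial_\theta w\in L^2$. If $M(w)\cdot e\ge0$, then for every $\phi$ as above
\begin{equation}\label{key}
2c\,\big(M(w)\cdot e_0\big)\int_{H_e\cap B_\varrho}(w\circ Q_e-w)^+\,x\cdot e\,dx\le E(w,\phi).
\end{equation}
\end{prop}

\begin{proof}
We may assume $E(w,\phi)<\infty$. Applying Lemma \ref{lsplit} on each circle, we get $w=S+V$. By (i) and Wirtinger's inequality, $S$, $V$, $\partial_\theta S$ and $\partial_\theta V$ belong to $L^2(\Omega)$. By (i) and Fubini's theorem, $\langle w,\partial_\theta S\rangle=0$ and
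\begin{equation}\label{k1}
\langle Aw,\partial_\theta S\rangle=\int_\Omega\big(Aw-\phi(|x|,w)\big)\partial_\theta S\,dx\le E(w,\phi).
\end{equation}

The self-adjoint operator $T_\kappa$ commutes with the skew-adjoint operator $\partial_\theta$. Hence $\langle T_\kappa S,\partial_\theta S\rangle=0$. Also $\partial_\theta T_\kappa V\in L^2$, so $T_\kappa V$ is continuous on a.e.\ circle. By (ii) and Lemma \ref{lmp}, on a.e.\ circle it is $\lambda$-dominant for all rational $\lambda\in[0,\mu]$, and so for all $\lambda\in[0,\mu]$. Thus (iii) gives $\langle T_\kappa V,\partial_\theta S\rangle\le0$. Altogether $\langle w-T_\kappa w,\partial_\theta S\rangle\ge0$, and \eqref{yosida} yields $\langle\tilde Aw,\partial_\theta S\rangle\ge0$.

Put $X=M(S)$ and $Y=M(w)$. Integration by parts in $\theta$ gives $M(\partial_\theta S)=(X_2,-X_1,0)$. So the last inequality reads
\begin{equation}\label{k2}
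\langle Aw,\partial_\theta S\rangle\ge2c\,(X_1Y_2-X_2Y_1).
\end{equation}
By (ii) and \eqref{moment} we have $X\cdot e_0\ge0\ge X\cdot e$. Moreover $Y\cdot e_0\ge0$ and $Y\cdot e\ge0$. Therefore
\begin{equation}\label{k3}
(X_1Y_2-X_2Y_1)\sin\mu=(X\cdot e_0)(Y\cdot e)-(X\cdot e)(Y\cdot e_0)\ge(-X\cdot e)(Y\cdot e_0)\ge0.
\end{equation}
Finally, $V$ and $-S$ are $e$-dominant, so $(w\circ Q_e-w)^+\le S\circ Q_e-S$ in $H_e$. By \eqref{moment}, the integral in \eqref{key} is at most $-X\cdot e$. Since $0<\sin\mu\le1$, \eqref{k1}--\eqref{k3} give the claim.
\end{proof}

\section{Foliated Schwarz symmetry of solutions}\label{s4}

We apply Proposition \ref{pkey} to regularizations of $u$. Fix an even function $0\le\eta\in C_c^\infty((-1,1))$ with integral one which is nonincreasing on $[0,1)$. For $t\in(0,1)$ put
\[
\eta_t(h)=t^{-1}\eta(h/t),\qquad v^t=\int\eta_t(h)\,v\circ\cR_h\,dh.
\]
The map $v\mapsto v^t$ is a contraction in $L^2$ and commutes with $A$. The function $v^t$ is smooth on a.e.\ circle, and $\partial_\theta v^t\in L^2$. The map also preserves $e(0)$-dominance. Indeed, viewing $\eta_t$ as a function on $\T$, we have on each circle
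\[
v^t(\theta)-v^t(-\theta)=\int_0^\pi\big(\eta_t(\theta-\theta')-\eta_t(\theta+\theta')\big)\big(v(\theta')-v(-\theta')\big)\,d\theta',
\]
and the first factor is nonnegative for $\theta,\theta'\in(0,\pi)$.

\begin{prop}\label{papp}
Let $u$ be a solution of $(P')$ which satisfies {\rm(D)}, and assume {\rm(a)} or {\rm(b)} of Theorem \ref{tgen}. For every choice of cylindrical coordinates there are $R_j\to\infty$, $t_j\to0$ and functions $\phi_j$ such that $E\big((\chi_{R_j}u)^{t_j},\phi_j\big)\to0$.
\end{prop}

\begin{proof}
We write $w=\chi_Ru$ and regard $\chi_R$ as a function of $r=|x|$. Let $f_R(r,a)=\chi_R(r)f(r,a/\chi_R(r))$ if $\chi_R(r)>0$, and $f_R(r,a)=0$ otherwise. By \eqref{cut},
\begin{equation}\label{eqw}
Aw=f_R(|x|,w)+C_R\qquad\text{in }\Omega.
\end{equation}
For every fixed $\Lambda>0$, dominated convergence gives
\begin{equation}\label{low}
\sum_{n\le\Lambda R}n^2\|P_nw\|^2\le R^2\sum_{n\le\Lambda R}\Big(\frac nR\Big)^2\|P_nu\|^2=o(R^2)\qquad\text{as }R\to\infty.
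\end{equation}

\medskip\noindent\textbf{Case (a).}
There are $\Lambda,c_0>0$ such that $\ell(4\pi R/n)\ge c_0n/R$ for $n>\Lambda R$. Let $G=1_{\Omega\cap B_{2R}}C_R$. By \eqref{cut},
\[
\cJ(P_nw,P_nw)=\langle Aw,P_nw\rangle\le\big(\|P_ng\|+\|P_nG\|\big)\|P_nw\|.
\]
So \eqref{modes} gives $n\|P_nw\|\le CR(\|P_ng\|+\|P_nG\|)$ for $n>\Lambda R$. Together with \eqref{low} we get $\partial_\theta w\in L^2$ and
\[
\|\partial_\theta w\|^2\le o(R^2)+CR^2\Big(\sum_{n>\Lambda R}\|P_ng\|^2+\gamma_R^2\Big)=o(R^2).
\]
The image of Lebesgue measure on $\Omega\cap B_{2R}$ under $x\mapsto(|x|,w(x))$ is a finite Borel measure, and $f_R$ is square integrable with respect to it. Hence there is $\phi\in C_c(\R^2)$ with
\[
\|f_R(|x|,w)-\phi(|x|,w)\|_{L^2(\Omega\cap B_{2R})}\le1/R.
\]
As $t\to0$, we have $Aw^t\to Aw$ and $\phi(|x|,w^t)\to\phi(|x|,w)$ in $L^2(\Omega\cap B_{2R})$, while $\|\partial_\theta w^t\|\le\|\partial_\theta w\|$. For $t$ small enough, depending on $R$, we conclude from \eqref{eqw} and (D) that
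\[
E(w^t,\phi)\le(\gamma_R+2/R)\,\|\partial_\theta w\|\to0\qquad\text{as }R\to\infty.
\]

\medskip\noindent\textbf{Case (b).}
Put $\alpha=\frac1{1+\beta}\in[\frac12,1)$ and $d(h)=\|\delta_hu\|_{L^2(B_{R_0})}$. Let $\eps\in(0,1)$ and $L=L_\eps$. For small $t>0$ we choose
\[
R=(\eps t)^{-1/2}\ge R_0.
\]
Then $w=u$ in $B_{R_0}$, and $f_R$ satisfies \eqref{mod} with the same constants as $f$. Below, $C$ does not depend on $\eps$, $t$ or $h$. By (D) we have $\gamma_R^2\le C\eps t$.

\emph{Step 1.} We claim that there is $t_\eps>0$ such that $v=\delta_hw$ satisfies
\begin{equation}\label{step1}
L\|v\|^2+\cJ(v,v)\le C\eps\big(t+d(h)^{1+\beta}\big)\qquad\text{for }|h|\le t\le t_\eps.
\end{equation}
We apply $\delta_h$ to \eqref{eqw} and test with $v$. By \eqref{mod} and H\"older's inequality in $B_{R_0}$,
\begin{equation}\label{s1a}
\cJ(v,v)\le L\|v\|^2+C\eps\,d(h)^{1+\beta}+2\gamma_R\|v\|\le2L\|v\|^2+C\eps\big(t+d(h)^{1+\beta}\big).
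\end{equation}
Choose $\Lambda=\Lambda(\eps)$ with $\ell(4\pi/\Lambda)\ge2^{N+2}L$. For $n>\Lambda R$, \eqref{modes} gives $4L\|P_nv\|^2\le\cJ(P_nv,P_nv)$. For $n\le\Lambda R$ we use $\|P_nv\|\le nt\|P_nw\|$ and \eqref{low}. Since $t^2R^2=t/\eps$, we obtain for small $t$
\[
4L\|v\|^2\le\cJ(v,v)+4Lt^2\,o(R^2)\le\cJ(v,v)+\eps t.
\]
Combined with \eqref{s1a}, this proves \eqref{step1}.

\emph{Step 2.} We claim that $d(h)\le C|h|^\alpha$. Let $y(h)=d(h)/h^\alpha$ for $h>0$, and take $t=h$ in \eqref{step1}. For small $h$ we have $\ell(2R_0h)\ge h^{1-2\alpha}/C$, because $2\alpha-1=\frac{1-\beta}{1+\beta}$. So \eqref{rot}, applied to $v$ in $B_{R_0}$, gives
\[
\|\delta_h\delta_hu\|_{L^2(B_{R_0})}^2\le C\eps h^{2\alpha-1}\big(h+d(h)^{1+\beta}\big)\le C\eps h^{2\alpha}(1+y(h))^2.
\]
From $2\delta_h=\delta_{2h}-\delta_h\delta_h$ we infer
\[
2y(h)\le2^\alpha y(2h)+C\sqrt\eps\,(1+y(h)).
\]
We use this for one fixed $\eps$ with $C\sqrt\eps<2-2^\alpha$. It gives $q<1$ and $h_0>0$ such that $y(h)\le q\,y(2h)+C$ for $h\le h_0$. As $y$ is bounded on $[h_0,\infty)$, iteration shows that $y$ is bounded. Since $d(-h)=d(h)$, the claim follows.

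\emph{Step 3.} Let $\eps\in(0,1)$ be arbitrary again, let $t\le t_\eps$, and put
\[
\Theta(x)=\Big(\frac1t\int_{-t}^t|\delta_hw(x)|^2\,dh\Big)^{1/2}.
\]
This function vanishes outside $\Omega\cap B_{2R}$. By Steps 1 and 2,
\[
L\|\Theta\|^2\le C\eps t,\qquad\|\Theta\|_{L^2(B_{R_0})}^{1+\beta}\le Ct.
\]
Since $\int\eta_t=1$ and $\int\eta_t'=0$, we have $|w^t-w|+t|\partial_\theta w^t|\le C\Theta$. We compare both $(f_R(|x|,w))^t$ and $f_R(|x|,w^t)$ with $f_R(|x|,w)$. Then \eqref{eqw}, \eqref{mod} and Jensen's inequality give
\[
|Aw^t-f_R(|x|,w^t)|\le CL\Theta+C\eps1_{B_{R_0}}\Theta^\beta+|(C_R)^t|\qquad\text{in }\Omega.
\]
Consequently
\[
E(w^t,f_R)\le\frac Ct\Big(L\|\Theta\|^2+\eps\|\Theta\|_{L^2(B_{R_0})}^{1+\beta}+\gamma_R\|\Theta\|\Big)\le C\eps.
\]
It remains to take $\eps_j\to0$ and $t_j\le t_{\eps_j}$ with $t_j\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tgen}]
By (U1) and \eqref{moment} there is $\varrho_0$ such that $M(u)\cdot e_0>0$ whenever $\varrho\ge\varrho_0$. Fix such a $\varrho$ and put $p_\varrho=M(u)/|M(u)|$. We claim that
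\begin{equation}\label{dom}
u\ge u\circ Q_e\quad\text{a.e.\ in }H_e\cap B_\varrho\qquad\text{for every $e\in S^{N-1}$ with }e\cdot p_\varrho>0.
\end{equation}
For $e=e_0$ this is (U1), and $e=-e_0$ does not occur. For the other $e$ we use the coordinates of Proposition \ref{pkey}. The functions $w_j=(\chi_{R_j}u)^{t_j}$ from Proposition \ref{papp} belong to $D(A)$, are $e_0$-dominant, and converge to $u$ in $L^2$. In particular $M(w_j)\cdot e>0$ for large $j$. Passing to the limit in \eqref{key} gives \eqref{dom}.

By \eqref{dom} and \eqref{moment}, the nonzero vector $\int_{B_{\varrho_0}}xu\,dx$ has a nonnegative scalar product with every $e$ such that $e\cdot p_\varrho>0$. It is therefore a positive multiple of $p_\varrho$, and $p:=p_\varrho$ does not depend on $\varrho\ge\varrho_0$. Hence $u$ is $e$-dominant whenever $e\cdot p>0$.

These inequalities are strict. Let $e\cdot p>0$, $v=u-u\circ Q_e$, and
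\[
Z=\{x\in\Omega\cap H_e\cap B_\varrho:\ v(x)=0\}.
\]
By Lemma \ref{lmp}, $T_\kappa v\ge0$ in $H_e$. So \eqref{yosida} gives $\tilde Av\le0$ a.e.\ in $Z$. On the other hand, $Av=f(|x|,u)-f(|x|,u\circ Q_e)=0$ in $Z$, so that
\[
\tilde Av=2c\,x\cdot M(v)=4c\,(M(u)\cdot e)(x\cdot e)>0\qquad\text{in }Z.
\]
Thus $|Z|=0$. As $\varrho\ge\varrho_0$ was arbitrary, $u>u\circ Q_e$ a.e.\ in $\Omega\cap H_e$.

For continuous functions it is well known that these reflection inequalities give foliated Schwarz symmetry \cite{B03}. In our setting we argue as follows. The map $(e,\omega)\mapsto(\omega,Q_e\omega)$ is a diffeomorphism from $\{e\cdot p>0,\ e\cdot\omega>0\}$ onto $\{(\omega,\omega'):\omega\cdot p>\omega'\cdot p\}$, both regarded as subsets of $S^{N-1}\times S^{N-1}$. Its inverse is given by $e=(\omega-\omega')/|\omega-\omega'|$. By Fubini's theorem, for a.e.\ $r$ with $rS^{N-1}\subset\Omega$,
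\begin{equation}\label{pairs}
u(r\omega)>u(r\omega')\qquad\text{for a.e.\ $(\omega,\omega')$ with }\omega\cdot p>\omega'\cdot p.
\end{equation}
For $\tau\in(-1,1)$ let $U_r(\tau)$ be the essential infimum of $u(r\omega)$ over $\{\omega\cdot p>\tau\}$. The function $U_r$ is nondecreasing, and $u(r\omega)\le U_r(\tau)$ a.e.\ on $\{\omega\cdot p<\tau\}$. Letting $\tau$ run through the rationals, we get $u(r\omega)=U_r(\omega\cdot p)$ a.e. By \eqref{pairs}, $U_r$ is not constant on any interval.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
The kernel of $(-\Delta)^s$ satisfies (k), and $\ell(h)$ is a multiple of $h^{-2s}$. In both theorems (D) holds by Lemma \ref{lD}. If $s\ge\frac12$, we are in case (a) of Theorem \ref{tgen}.

In the setting of Theorem \ref{t2} we have $\frac{1-\beta}{1+\beta}=2s$, so only \eqref{mod} has to be arranged. If $\Omega$ is bounded, choose $R_0$ with $\Omega\subset B_{R_0}$ and set $f=0$ for $r\ge R_0$. Otherwise choose $R_0$ with $|u|\le a_0$ outside $B_{R_0}$, and for $r\ge R_0$ truncate the second argument of $f$ at $\pm a_0$. For $r<R_0$ truncate it at $\pm\|u\|_\infty$. These changes do not affect the equation. For $r<R_0$, (F3) now gives \eqref{mod} when $|a-b|$ is below a threshold depending on $\eps$. For larger $|a-b|$ we subdivide the interval between $a$ and $b$ and obtain a bound $L_\eps|a-b|$. So (b) holds.
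\end{proof}

\begin{remark}\label{r2}
Under (F1) and (F2), a bounded $u\in L^2$ satisfies $f(|x|,u)\in L^2$, as our definition of a solution requires. For bounded $\Omega$, the paper \cite{J16} assumes only (F1), which says nothing about the size of $f(r,0)$. This case reduces to ours. Denote spherical means by a bar. For every test function $\varphi$ we have
\[
\cJ(u-\bar u,\varphi)=\cJ(u,\varphi-\bar\varphi)=\int_\Omega(g-\bar g)\varphi\,dx,
\]
and $g-\bar g$ is bounded by (F1). So $u-\bar u$ is a solution in our sense for the nonlinearity $f(r,a+\bar u(r))-\bar g(r)$, which again satisfies (F1). Neither (U1) nor the conclusion is affected by subtracting $\bar u$.
\end{remark}

\section{Proof of Theorem \ref{t3}}\label{s5}

We construct a function which is injective outside a null set. Its fractional Laplacian is then automatically a function of its values.

Fix $\alpha\in(2s,1)$. Let $X_0$ be the set of Lipschitz functions $v$ on $\R^N$ with $v=0$ outside $B_1$ and $x_1v(x)\ge0$. Let $X$ be its closure in $C^{0,\alpha}(\R^N)$, a complete metric space. Let $G_j$ be the set of all $v\in X$ for which there are finitely many disjoint closed cubes in $B_1$ such that
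\begin{itemize}
\item each cube has diameter less than $1/j$,
\item their union $K_j$ satisfies $|B_1\setminus K_j|<2^{-j}$, and
\item their images under $v$ are pairwise disjoint.
\end{itemize}
Since the images are compact, $G_j$ is open in $X$.

We show that $G_j$ is dense. Let $v\in X_0$ and $\kappa,h\in(0,1)$. Let $\vartheta:\R\to\R$ be the odd continuous function which, for $i=0,1,\dots$, increases linearly from $ih$ to $(i+1)h$ on $[ih,(i+\kappa)h]$ and is constant on $[(i+\kappa)h,(i+1)h]$. Then $t\le\vartheta(t)\le t+h$ for $t\ge0$, and so
\[
\tilde v(x)=v(\vartheta(x_1),\dots,\vartheta(x_N))
\]
belongs to $X_0$. The function $\tilde v-v$ is bounded by $Ch$ and has Lipschitz constant at most $C/\kappa$. Hence $\|\tilde v-v\|_{C^{0,\alpha}}\le Ch^{1-\alpha}\kappa^{-\alpha}$.

Moreover, $\tilde v$ is constant on each member of a family of disjoint closed cubes of side $(1-\kappa)h$, none of which meets $\{x_1=0\}$. The cubes contained in $B_1$ cover $B_1$ up to a set of measure $C(\kappa+h)$. For each of them there is a function in $X_0$ which equals $\operatorname{sign}x_1$ on this cube and vanishes on the others. Adding small positive multiples of these functions to $\tilde v$, we make the constant values distinct. Choosing first $\kappa$ and then $h$ small, we find elements of $G_j$ arbitrarily close to $v$.

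By Baire's theorem there is $u\in\bigcap_jG_j$. With the corresponding sets $K_j$, put
\[
F_m=\bigcap_{j\ge m}K_j,\qquad F=\bigcup_mF_m.
\]
Then $|B_1\setminus F|=0$. Two distinct points of $F$ lie in different cubes of $K_j$ for large $j$, so $u$ is injective on $F$.

Since $\alpha>2s$, we have $u\in\cD^J(B_1)$, and $g=(-\Delta)^su$ is given by an absolutely convergent integral. The function $g$ is bounded and continuous, and $\cJ(u,\varphi)=\int g\varphi\,dx$ for $\varphi\in\cD^J(B_1)$. We define $f=g\circ(u|_F)^{-1}$ on $u(F)$ and $f=0$ elsewhere. This is a bounded Borel function, because $u$ maps each compact set $F_m$ homeomorphically onto its image. As $g=f(u)$ a.e.\ in $B_1$, the function $u$ solves $(P)$.

Condition (U1) holds with $e_0=(1,0,\dots,0)$, since $x_1u\ge0$ and $u\not\equiv0$. Finally, let $O$ be an orthogonal map other than the identity. For a.e.\ $x\in B_1$, the points $x$ and $Ox$ are distinct and lie in $F$, so $u(Ox)\ne u(x)$. \qed

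\end{document}
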